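\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\K{\mathcal K}
\def\Kb{\overline{\mathcal K}}
\def\M{\mathcal M}
\def\A{\mathcal A}
\def\by{\mathbf y}
\def\bw{\mathbf w}
\def\bx{\mathbf x}
\def\eop{\hfill$\Box$\par\vspace{.1in}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}
\title{Zero-free linear differential polynomials\\ and the Riccati equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Langley's classification of the meromorphic functions $f$
for which $f$ and $f^{(k)}+a_{k-1}f^{(k-1)}+\ldots+a_0f$ have no zeros near infinity,
where $k\geq3$ and the $a_j$ are rational at infinity.
\end{abstract}

\section{Introduction}

For $r>0$ put $\Omega(r)=\{z\in\C: r<|z|<\infty\}$, and call a function
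\emph{rational at infinity} if it is analytic on some $\Omega(r)$, with a pole or
removable singularity at $\infty$. Given such functions $a_0,\ldots,a_{k-1}$, set
\begin{equation}\label{L}
F=L[f],\quad L=D^k+a_{k-1}D^{k-1}+\ldots+a_0,\quad D=\frac{d}{dz}.
\end{equation}
This paper concerns the meromorphic functions $f$ for which neither $f$ nor $F$
vanishes on some $\Omega(r)$.

The subject began with Hayman's conjecture \cite{Hay1} on the case $L=D^k$, which was
established by Frank \cite{Fra} for $k\geq3$ (see also \cite{FHP}) and by Langley
\cite{La93} for $k=2$. General operators of order two were handled in
\cite{La93,La94}. For $k\geq3$, Steinmetz \cite{Stei} dealt with constant coefficients,
while polynomial coefficients are covered by the work of Frank and Hellerstein \cite{FH}
and Br\"uggemann \cite{Bru}. The complete answer for $k\geq3$ is the following theorem.

\begin{thm}[Langley \cite{La18}]\label{thm1}
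Suppose that $k\geq3$ and that the coefficients in (\ref{L}) are analytic on
$\Omega(r_1)$ and rational at infinity. Let $f$ be meromorphic on $\Omega(r_1)$, with
$f$ and $F$ zero-free there. If $f'/f$ is not rational at infinity, then (i) or (ii) holds.

(i) There is a locally defined function $H$, for which $H_0=H''/H'$ is rational at
infinity and $H_0(\infty)\neq0$, such that
\begin{equation}\label{rep1}
\frac{f'}f=-\frac{a_{k-1}}k-\frac{k-1}2\,\frac{H''}{H'}+H'
\quad\hbox{or}\quad
\frac{f'}f=-\frac{a_{k-1}}k-\frac{k-1}2\,\frac{H''}{H'}-m\frac{H'}H ,
\end{equation}
with $m\in\N$. A local fundamental set for $L[y]=0$ is given by
\begin{equation}\label{rep2}
\frac{y_j'}{y_j}=-\frac{a_{k-1}}k-\frac{k-1}2\,\frac{H''}{H'}+(j-1)\frac{H'}H,
\quad j=1,\ldots,k,
\end{equation}
and locally $f=cy_1\exp(y_2/y_1)$ or $f=cy_1^{m+1}y_2^{-m}$, with $c\neq0$ constant.

(ii) For some polynomial $Q$ and some solution $y_1$ of $L[y]=0$,
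\begin{equation}\label{rep3}
\frac{f'}f=\frac{Q(T)T'}{1-e^{-T}}+\frac{y_1'}{y_1},\quad T=\log\frac vu .
\end{equation}
Here $u$ and $v$ continue without zeros in some $\Omega(r_2)$, and are linearly
independent solutions of an equation
\begin{equation}\label{second}
y''+\nu_1y'+\nu_0y=0 .
\end{equation}
The functions $\nu_1$, $\nu_0$ and $Q(T)$ are rational at infinity, and each of $u$, $v$,
$y_1'/y_1$, $a_0,\ldots,a_{k-2}$ can be expressed through $Q(T)$, $T$, $a_{k-1}$ and
their derivatives. Either $T'$ is rational at infinity, or $k$ is even and
$z^{-1/2}T'(z)$ is rational at infinity.

In either case there are $\widetilde a_1$, $\widetilde a_0$, rational at infinity, such
that $f''+\widetilde a_1f'+\widetilde a_0f$ is zero-free on some $\Omega(r_3)$.
\end{thm}

The normalisation $a_{k-1}(\infty)=0$ made in \cite{La18} will not be needed. The proof
in \cite{La18}, which appears to be the only one in the literature, compares formal and
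asymptotic solutions of three linear differential equations, and passes through a long
sequence of cases according to the relative size of their exponential parts. The aim
here is to prove the whole theorem without this apparatus, and without using any result
from \cite{La18}. Everything will be deduced from one statement.

\begin{prop}\label{ric}
Under the hypotheses of Theorem \ref{thm1}, put $U=f'/f$ and $\Psi=F/f$. Then there
exist $\alpha,\beta,\gamma,\varepsilon$, all rational at infinity, such that
\begin{equation}\label{riccati}
U'=\alpha U^2+\beta U+\gamma,\quad \frac{\Psi'}\Psi=k\alpha U+\varepsilon .
\end{equation}
Moreover, $\alpha\equiv0$ unless $f$ has an unbounded sequence of poles.
\end{prop}

As in the earlier work, Frank's method \cite{Fra,FH} supplies a second operator $M$ and
a first order operator carrying the solutions of $L[y]=0$ to those of $M[y]=0$. The
main new step, in Section \ref{main}, is that if there are three independent first order
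operators of this kind then the solutions parametrise an algebraic curve. When $L\neq M$,
this forces both operators to have constant coefficients in a suitable variable, and a
count of Taylor coefficients (Lemma \ref{gap}) completes the argument.

Several ingredients have earlier sources. Section \ref{frank} is a reworking of Frank's
method, and Lemma \ref{order} adapts an argument from \cite{FH}. Lemma \ref{gap} belongs
to the constant coefficient problem solved in \cite{Stei}, and no novelty is claimed for
its statement. The use of integer-valued functions, the formulas for $u$ and $v$, the
recursion for the $a_j$ and the construction of $\widetilde a_1,\widetilde a_0$ all
follow ideas in \cite{La18}. The curve in Section \ref{main} is reminiscent of that
attached by Burchnall and Chaundy \cite{BC} to commuting operators.

\section{Examples}

\subsection{Example I}

A special case of \cite[Example III]{La18} is $f=1/\cosh z$ with $L=(D^2-1)(D^2-9)$. Here
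$$
U=-\tanh z,\quad U'=U^2-1,\quad \Psi=24(U-1)^2(U+1)^2 .
$$
Thus $\Psi$ is a polynomial in $U$ with two distinct roots, and each root solves the same
Riccati equation as $U$. Section \ref{end} shows that this pattern is typical.

\subsection{Example II}

Proposition \ref{ric} fails if it is assumed only that $F/f$ has no zeros. With $t=e^z$,
$$
f=\frac{(t-1)^4}{t-4},\quad L=D(D-1)(D-3)\quad\hbox{give}\quad
\frac Ff=\frac{-648\,t^2}{(t-1)^3(t-4)^3}.
$$
The residues of $U$ take each of the values $4$ and $-1$ infinitely often, which is
incompatible with (\ref{riccati}). The sign of the residues will be used in
Lemma \ref{gap}.

\section{Preliminaries}

Multi-valued functions will be treated as meromorphic functions of $\log z$ on a
half-plane $\log|z|>R$, where $R$ may be increased whenever convenient. They form a field
$\M$. Continuation round infinity is the substitution $\log z\mapsto\log z+2\pi i$, and
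a function is \emph{single-valued} if this leaves it unchanged. A \emph{sector} is a part
of the half-plane on which $\arg z$ is confined to a bounded interval, of any length.
\emph{Polynomial growth} means a bound $O(|z|^N)$ in each sector.

Let $\K$ be the field of functions which are rational at infinity. By Puiseux's theorem,
its algebraic closure $\Kb\subset\M$ consists of the convergent series in descending
powers of $z^{1/p}$, for $p\in\N$. A non-zero member of $\Kb$ is asymptotic to
$cz^\sigma$, with $\sigma$ rational, and so has no zeros or poles for large $|z|$.
Single-valued members of $\Kb$ lie in $\K$. An analytic function of polynomial growth
which is single-valued in some $z^{1/p}$ lies in $\Kb$.

Nevanlinna theory \cite{Hay2} will be used for single-valued functions on $\Omega(r)$
(see \cite{Bie,FL}). Besides the elementary rules for the characteristic, only two facts
are needed. The first is that
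$$
m(r,\phi^{(j)}/\phi)=O(\log r+\log^+T(r,\phi))
$$
outside a set of finite measure. The second is that $\phi\in\K$ if $T(r,\phi)=O(\log r)$
on an unbounded set. In particular, $\phi'/\phi\in\K$ whenever $\phi$ has finite order
and no zeros or poles.

\begin{lem}\label{ring}
Let $\mathcal R$ be the differential ring of finite sums of terms
$\phi(z)z^\lambda(\log z)^j$, where $\lambda\in\C$, $j\geq0$ is an integer, and $\phi$
is single-valued of finite order. Then $\mathcal R$ contains all solutions of $L[y]=0$,
and every single-valued member of its quotient field has finite order.
\end{lem}
\textit{Proof.} A fundamental matrix has the form $\Phi(z)z^C$, with $C$ a constant
matrix and $\Phi$ single-valued and analytic. Gronwall's inequality shows that the
entries of $\Phi$ have finite order, which gives the first assertion.

The functions $z^\lambda(\log z)^j$ with $0\leq{\rm Re}\,\lambda<1$ are linearly
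independent over the single-valued functions. Indeed, continuing a relation $n$ times
round infinity gives a relation between the independent sequences
$n^je^{2\pi i\lambda n}$. If $\psi$ is single-valued and $\psi X=Y$, with
$X,Y\in\mathcal R$ and $X\neq0$, then comparison of coefficients exhibits $\psi$ as a
quotient of two functions of finite order.
\eop

\begin{lem}\label{gap}
Let $\theta=t\,d/dt$ and let $\Pi$ be a monic polynomial of degree $k\geq3$. Let $R(t)$
be a rational function of degree $s\geq1$, and $\varphi$ a non-trivial local solution of
$\theta\varphi=R\varphi$. Assume that all poles of $R(t)/t$ in $\C^*=\C\setminus\{0\}$
are simple with negative integer residues, and that the rational function
$\Phi=\Pi(\theta)[\varphi]/\varphi$ has no zeros in $\C^*$. Then $R$ is a M\"obius
transformation of $t^s$.
\end{lem}
\textit{Proof.} The poles of $\Phi$ on the sphere are those of $R$, with multiplicities
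multiplied by $k$. In $\C^*$ this is because the residues are negative, and at $0$ and
$\infty$ it is because the term $R^k$ dominates. Hence $\Phi$ has zeros of multiplicities
$e_0,e_\infty\geq0$ at $0$ and $\infty$, where $e_0+e_\infty=ks$.

Suppose that $e_0>0$. Then $R(0)$ is finite, and it may be assumed that
$\varphi=t^{R(0)}\sum_{n\geq0}c_nt^n$ with $c_0=1$. Clearing the denominator in
$\theta\varphi=R\varphi$ expresses $nc_n$ linearly in terms of $c_{n-1},\ldots,c_{n-s}$.
If $s$ consecutive coefficients vanished, the series would reduce to a non-constant
polynomial, whose zeros would give positive residues. Therefore the indices
$0=n_0<n_1<\ldots$ of the non-zero coefficients satisfy $n_{j+1}-n_j\leq s$. Let $k_0$
be the number of $n_j$ less than $e_0$. Then
\begin{equation}\label{count}
k_0s\geq n_{k_0}\geq e_0,
\end{equation}
and $k_0s=e_0$ forces $n_j=js$ for $j\leq k_0$. Since $\Pi(\theta)[\varphi]=\Phi\varphi$,
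the $k_0$ numbers $R(0)+n_j$ with $n_j<e_0$ are roots of $\Pi$. If $e_0=0$, put $k_0=0$.

The hypotheses are symmetric under $t\mapsto1/t$. So in the same way $\Pi$ has
$k_\infty\geq e_\infty/s$ distinct roots of the form $R(\infty)-n$, with $n\geq0$. If
$e_0$ and $e_\infty$ are both positive, the residue theorem for $R(t)\,dt/t$ gives
$R(0)-R(\infty)>0$, and the two sets of roots are disjoint. Thus in all cases
$$
k\geq k_0+k_\infty\geq(e_0+e_\infty)/s=k ,
$$
and equality holds throughout. Because $k\geq3$, it may be assumed by symmetry that
$k_0\geq2$. Then $\varphi=t^{R(0)}(1+c_st^s+O(t^{2s}))$ with $c_s\neq0$, whence
$$
\frac1{R(t)-R(0)}=\frac1{sc_st^s}+O(1)\quad\hbox{as }t\to0 .
$$
The left-hand side has degree $s$, and so no other pole. The term $O(1)$ is therefore
constant.
\eop

\begin{lem}\label{integer}
Let $d,\delta\in\Kb$, with $d$ non-constant and $z\delta(z)\to\infty$. Let $Z\notin\Kb$
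be single-valued in some $z^{1/p}$ and solve
\begin{equation}\label{lin}
Z'+\delta Z=1/d .
\end{equation}
Assume that $d$ takes integer values at all zeros of $Z$ with $|z|$ large. Then
(\ref{lin}) has a solution $Z_0\in\Kb$, and there are a function $T$ and a polynomial $Q$
such that $Z=Z_0(1-e^{-T})$ and $d=Q(T)$.
\end{lem}
\textit{Proof.} In each sector $\zeta=\int\delta\,dz$ is asymptotic to $cz^\rho$, with
$\rho>0$, and may be taken as independent variable for large $|z|$. The equation becomes
$dZ/d\zeta+Z=b(\zeta)$, where $b=1/(d\delta)$ is asymptotic to a constant multiple of a
real power $\zeta^\sigma$. The range $0\leq\arg z\leq2\pi p$ is covered, for large $|z|$,
by finitely many half-planes $\pm{\rm Im}\,\zeta>R$ on successive sheets and the
half-strips between them. On each such half-plane $S$ the equation has the solution
$$
Z_0(\zeta)=\int_0^\infty b(\zeta-x)e^{-x}\,dx .
$$
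Since $b(\zeta-x)/b(\zeta)=O((1+x)^{|\sigma|})$, dominated convergence gives $Z_0\sim b$
as $\zeta\to\infty$ in $S$. Also $Z=Z_0-Ce^{-\zeta}$ on $S$, for some constant $C$. If
$C=0$ for every $S$, then integrating the equation vertically across the half-strips
shows that $Z$ has polynomial growth, contrary to $Z\notin\Kb$.

Choose $S$ with $C\neq0$, and put $T=\zeta+\log(Z_0/C)$, so that $Z=Z_0(1-e^{-T})$. Then
$dT/d\zeta=b/Z_0\to1$, so $T$ is univalent on $S$ once $R$ has been increased. Since
$T\sim\zeta$ and ${\rm Im}\,(T-\zeta)$ is bounded, the image contains a half-plane
$\pm{\rm Im}\,T>R'$. There $d$ is an analytic function of $T$, is $O(|T|^N)$ for some
$N\in\N$, and takes integer values at $T=\pm2\pi in$ for large $n\in\N$.

By Cauchy's estimates, the differences of order $N+1$ of this integer sequence tend to
$0$, and so they eventually vanish. Hence $d$ agrees at these points, for large $n$, with
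a polynomial $Q(T)$ of degree at most $N$. The zeros of the bounded function
$(d-Q(T))/T^N$ violate the Blaschke condition, and so $d=Q(T)$. As $d$ is non-constant,
$T$ lies in $\Kb$, and so does $Z_0=1/(dT')$.
\eop

\section{Frank's method and admissible operators}\label{frank}

The proof of Proposition \ref{ric} occupies Sections \ref{frank} to \ref{main}. Let
$X'/X=-a_{k-1}/k$, and replace $f$ by $f/X$ and $L$ by $X^{-1}LX$. This leaves $\Psi$
unchanged and adds a member of $\K$ to $U$, so it does not affect the proposition.
In these three sections it will therefore be assumed that $a_{k-1}\equiv0$. The function
$f$ may now be multi-valued, but $U$ and $\Psi$ are single-valued, and $U\notin\Kb$.

The function $\Psi$ has no zeros, and its poles are those of $f$, each with multiplicity
$k$. Hence
\begin{equation}\label{gh}
g=\Psi^{-1/k},\quad h=-Ug
\end{equation}
are analytic members of $\M$, and continuation round infinity multiplies both by the same
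$k$th root of unity. The zeros of $g$ are simple and occur precisely at the poles of $f$.
At a pole $z_0$ of multiplicity $m$ one has $h(z_0)=mg'(z_0)$.

\begin{lem}\label{plane}
If $g$ and $h$ lie in a two-dimensional vector space over $\Kb$ which is closed under
differentiation, then (\ref{riccati}) holds.
\end{lem}
\textit{Proof.} Since $U\notin\Kb$, the functions $g$ and $h$ form a basis. So $g'/g$ and
$h'/g$ are polynomials in $U$ of degree at most one, with uniquely determined coefficients
in $\Kb$. As $g'/g$, $h'/g$ and $U$ are single-valued, these coefficients lie in $\K$.
Now use $\Psi'/\Psi=-kg'/g$ and $U'=-h'/g-Ug'/g$.
\eop

Take a fundamental set $y_1,\ldots,y_k$ for $L[y]=0$ on which continuation round infinity
acts triangularly, so that the span of $y_1,\ldots,y_j$ is invariant for each $j$. Put
$$
P=gD+h,\quad w_j=P[y_j]=gf\left(\frac{y_j}f\right)',
$$
and let $\by$, $\bw$ be the columns with entries $y_j$, $w_j$. The standard rules for
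Wronskians give
\begin{equation}\label{Wj}
W_j=W(w_1,\ldots,w_j)=\frac{g^j\,W(f,y_1,\ldots,y_j)}f .
\end{equation}
In particular $W_k=(-1)^kg^k\Psi\,W(y_1,\ldots,y_k)$ is a non-zero constant. The $w_j$ are
analytic and their span is invariant under continuation. They therefore form a fundamental
set for an operator
$$
M=D^k+A_{k-2}D^{k-2}+\ldots+A_0
$$
whose coefficients are single-valued and analytic. Let $\Lambda$ be the field generated
over $\C$ by the $a_j$, the $A_j$ and their derivatives.

\begin{lem}\label{small}
Each $\lambda\in\Lambda$ satisfies $T(r,\lambda)=O(\log r+\log^+T(r,U))$ outside a set of
finite measure. In particular, $U\notin\Lambda$.
\end{lem}
\textit{Proof.} The quotient $W(f,y_1,\ldots,y_j)/f$ is a linear combination of the
$f^{(i)}/f$, which are differential polynomials in $U$. Its coefficients are $j\times j$
minors formed from $y_1,\ldots,y_j$ and their derivatives, and continuation multiplies all
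these minors by the same constant $e^{2\pi i\lambda_j}$. By Lemma \ref{ring} and
(\ref{Wj}), the function $(z^{-\lambda_j}W_j)^k$ is single-valued, with characteristic
$O(T(r,U)+r^N)$ outside a set of finite measure, for some $N$. Thus $\sigma_j=W_j'/W_j$
and its derivatives have proximity functions satisfying the stated bound. So do the $A_j$,
in view of the classical factorisation \cite{Ince}
$$
M=(D-\sigma_k+\sigma_{k-1})\cdots(D-\sigma_2+\sigma_1)(D-\sigma_1).
$$
The $A_j$ have no poles, and the first assertion follows. If $U$ were in $\Lambda$, it
would give $T(r,U)=O(\log r)$ on an unbounded set, and so $U\in\K$.
\eop

Call an operator $P_1=g_1D+h_1$ \emph{admissible} if it maps every solution of $L[y]=0$ to
a solution of $M[y]=0$, that is, if $P_1[\by]=C_1\bw$ for a constant matrix $C_1$. By
Cramer's rule, the coefficients of an operator which is admissible on a disc extend to
members of $\M$. The operator
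$$
MP_1-(g_1D+h_1+kg_1')L
$$
has order less than $k$, so $P_1$ is admissible if and only if all its coefficients
vanish. This is a system of homogeneous linear differential equations for $(g_1,h_1)$,
with coefficients in $\Lambda$, and $(g,h)$ is one solution. The coefficient of $D^{k-1}$
gives
\begin{equation}\label{first}
\binom k2g''+kh'=(a_{k-2}-A_{k-2})g ,
\end{equation}
while those of $D^1$ and $D^0$ express $g^{(k)}$ and $h^{(k)}$ through derivatives of
order less than $k$. Hence $g$, $h$ and all their derivatives span a vector space
$\mathcal V$ over $\Lambda$ of finite dimension $n$. Here $n\geq2$, since
$U\notin\Lambda$.

\begin{lem}\label{many}
There are $n$ admissible operators, including $P$, which are linearly independent over
$\C$.
\end{lem}
\textit{Proof.} Arrange a basis of $\mathcal V$ as a column $\mathbf b$. Then
$\mathbf b'=B\mathbf b$ for a matrix $B$ over $\Lambda$. On a disc where $B$ is analytic,
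each solution of $\bx'=B\bx$ defines a $\Lambda$-linear map on $\mathcal V$ which sends
$\mathbf b$ to $\bx$ and commutes with differentiation. This map takes $(g,h)$ to a
solution $(g_1,h_1)$ of the same system, and so yields an admissible operator. The pair
$(g_1,h_1)$ determines $\bx$, because $g$, $h$ and their derivatives span $\mathcal V$.
The operators so obtained thus form a space of dimension $n$ over $\C$, and
$\bx=\mathbf b$ gives $P$.
\eop

\begin{lem}\label{order}
The functions $U$ and $\Psi$ have finite order, and $\Lambda\subseteq\K$.
\end{lem}
\textit{Proof.} By Lemmas \ref{ring} and \ref{small}, it is enough to show that $U$ lies
in the quotient field $\mathcal P$ of $\mathcal R$. Suppose not. Then there is a
$\mathcal P$-linear map $\pi:\M\to\mathcal P$ with $\pi(g)=0$ and $\pi(h)=1$. Take an
admissible $P_1=g_1D+h_1$ which is not a constant multiple of $P$, and apply $\pi$ to the
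entries of
$$
g_1\by'+h_1\by=C_1\bw=gC_1\by'+hC_1\by .
$$
This gives $C_1\by=p\by'+q\by$, with $p=\pi(g_1)$ and $q=\pi(h_1)$. The operator
$P\circ(pD+q)-P_1$ has order at most $2$ and annihilates $k\geq3$ independent functions,
so it is zero. Thus $p=0$, and $q$ is an eigenvalue of $C_1$ and so constant. But then
$P_1=qP$, a contradiction.
\eop

\section{Three special cases}

If $n=2$ then Lemma \ref{plane} applies to the span of $\mathcal V$ over $\Kb$.

Next, suppose that $f$ has no poles in some $\Omega(r)$. Since $\Psi$ has finite order,
$\Psi'/\Psi$ and $g'/g$ lie in $\K$. Then $h'\in\K g$ by (\ref{first}), and Lemma
\ref{plane} applies to the span of $g$ and $h$. The second equation of (\ref{riccati})
shows that $\alpha\equiv0$, which proves the last assertion of Proposition \ref{ric}.

Finally, suppose that $f$ has an unbounded sequence of poles and that $L=M$. Then $P$ is
an endomorphism of the solution space of $L[y]=0$. Let $z_0$ be a pole of $f$ of
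multiplicity $m$, on any sheet. There is a basis of solutions $y=(z-z_0)^j+\ldots$, with
$0\leq j<k$, and for these
$$
P[y]=(m+j)g'(z_0)(z-z_0)^j+\ldots .
$$
So the eigenvalues of $P$ are the numbers $(m+j)g'(z_0)$. There is a unique eigenvalue
$\lambda$ of least modulus; it is simple, and its eigenfunction $y$ does not vanish at
$z_0$. Now $\lambda$ and $y$ do not depend on $z_0$, so $y\neq0$ at every zero of $g$.
The equation $gy'=(\lambda-h)y$ shows that $y\neq0$ elsewhere too.

Continuation round infinity multiplies $P$ by a root of unity. It therefore takes $y$ to
an eigenfunction whose eigenvalue has modulus $|\lambda|$, that is, to a constant multiple
of $y$. By Lemma \ref{ring}, $y$ is a power of $z$ times a zero-free analytic function of
finite order, and so $y'/y\in\K$. It follows that $h=\lambda-(y'/y)g$ lies in $\K+\K g$.
So does $g'$, since $\binom k2g'+kh$ is constant by (\ref{first}). Hence Lemma \ref{plane}
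applies to the span of $1$ and $g$.

\section{The remaining case}\label{main}

Assume now that $n\geq3$, that $L\neq M$, and that $f$ has an unbounded sequence of poles.
Put $\tau=w_2/w_1$, and let $\A$ be the field of all members of $\M$ which are algebraic
over $\C(\tau)$. This field has transcendence degree one over $\C$, and is closed under
$d/d\tau$.

\begin{lem}\label{curve}
All the quotients $w_j/w_1$ and $y_j/y_1$ belong to $\A$.
\end{lem}
\textit{Proof.} By Lemma \ref{many} there are admissible operators $P_0=P$, $P_1$, $P_2$,
independent over $\C$. Write $P_i[\by]=C_i\bw$, so that $C_0=I$. A non-trivial combination
of the $P_i$ with constant coefficients is a non-zero operator of order at most one, whose
kernel has dimension at most one. Hence every non-trivial combination of the $C_i$ has
rank at least $k-1$.

On the other hand, the $P_i$ are dependent over $\M$, say $\sum\xi_iP_i=0$ with one of the
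$\xi_i$ equal to $1$. Thus
$$
(\xi_0I+\xi_1C_1+\xi_2C_2)\,\bw=0 ,
$$
and the matrix here has rank exactly $k-1$. The $w_j/w_1$ therefore lie in the field
$\C(\xi_0,\xi_1,\xi_2)$. This field has transcendence degree at most one, because
$\det(x_0I+x_1C_1+x_2C_2)$ is a non-zero homogeneous polynomial vanishing at
$(\xi_0,\xi_1,\xi_2)$. Since it contains $\tau$, the vector $\bx=\bw/w_1$ lies in $\A^k$.

Let $\Sigma\subset\M^k$ be the plane spanned by $\by$ and $\by'$. It contains $\bx$ and
$C_1\bx$. These two vectors are independent over $\M$: otherwise $C_1\bw=\lambda\bw$ for an
eigenvalue $\lambda$ of $C_1$, and then $P_1=\lambda P$. So each vector of $\Sigma$ has the
form $p\bx+qC_1\bx$, and its derivative lies in $\Sigma$ if and only if the matrix with
columns
$$
\bx,\quad C_1\bx,\quad p\,\frac{d\bx}{d\tau}+q\,C_1\frac{d\bx}{d\tau}
$$
has rank two. This is a homogeneous linear system for $(p,q)$ with coefficients in $\A$.
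The coordinates of $\by$ satisfy it, but those of $\by'$ do not, because $k\geq3$ gives
$\by''\notin\Sigma$. The system thus has rank one, and $\by$ is proportional to a vector
in $\A^k$.
\eop

Write $L-M=\Delta D^{k-\ell}+\ldots$, where $\ell\geq2$ and $\Delta\in\K\setminus\{0\}$.
Define a new variable $\zeta$, and an associated factor $\mu\in\Kb$, by
$$
(\zeta')^\ell=\Delta,\quad \mu=(\zeta')^{(k-1)/2},\quad \theta=\frac d{d\zeta}.
$$
The operators $\widetilde L=(\zeta')^{-k}\mu L\mu^{-1}$ and
$\widetilde M=(\zeta')^{-k}\mu M\mu^{-1}$ are distinct and monic in $\theta$, with
coefficients in $\Kb$. Their solutions are spanned by the entries of
$\widetilde\by=\mu\by$ and $\widetilde\bw=\mu\bw$ respectively. Moreover,
\begin{equation}\label{tilde}
\widetilde\bw=\widetilde g\,(\theta\widetilde\by-\widetilde U\widetilde\by),\quad
\widetilde g=\zeta'g,\quad
\widetilde U=\frac{\theta(\mu f)}{\mu f}=\frac{U+\mu'/\mu}{\zeta'},\quad
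\frac{\widetilde L[\mu f]}{\mu f}=\widetilde g^{\,-k}.
\end{equation}

\begin{lem}\label{const}
The entries of $\widetilde\by$ and $\widetilde\bw$ belong to $\A$, and $\widetilde L$ and
$\widetilde M$ have constant coefficients.
\end{lem}
\textit{Proof.} The constant $W(y_1,\ldots,y_k)$ equals $y_1^k(\tau')^{k(k-1)/2}$ times the
Wronskian of the $y_j/y_1$ with respect to $\tau$. The same holds for the $w_j$, and so
Lemma \ref{curve} gives
\begin{equation}\label{wr}
y_1^k(\tau')^{k(k-1)/2}\in\A,\quad w_1^k(\tau')^{k(k-1)/2}\in\A .
\end{equation}
Hence all the $y_j/w_1$ and $w_j/w_1$ lie in $\A$. These are fundamental sets for the
operators $(\tau')^{-k}w_1^{-1}Lw_1$ and $(\tau')^{-k}w_1^{-1}Mw_1$, which are monic in
$d/d\tau$ and therefore have coefficients in $\A$. The difference of these two operators
has leading coefficient $(\zeta'/\tau')^\ell$. Thus $\zeta'/\tau'\in\A$, so that $\A$ is
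closed under $\theta$, and (\ref{wr}) yields the first assertion.

It follows that the coefficients of $\widetilde L$ and $\widetilde M$ lie in $\A\cap\Kb$,
and from (\ref{tilde}) that $\widetilde U\in\A$. If one of these coefficients were
non-constant, then $\A$ would be algebraic over the field it generates. This would give
$\widetilde U\in\Kb$ and $U\in\Kb$, which is false.
\eop

Since $\widetilde L\neq\widetilde M$, one of these operators has a non-zero characteristic
root $\lambda$, and $e^{\lambda\zeta}\in\A$. Now $e^{\lambda\zeta}$ is algebraically
independent of $\zeta$, and of $e^{\lambda_1\zeta}$ unless $\lambda_1/\lambda$ is rational.
Because $\A$ has transcendence degree one, all characteristic roots of both operators are
simple and are rational multiples of $\lambda$. After multiplying $\zeta$ by a constant, it
may be assumed that they are integers. Put $t=e^\zeta$, so that $\theta=t\,d/dt$ and both
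solution spaces are spanned by powers of $t$. Apply the first equation of (\ref{tilde}) to
two such powers and solve by Cramer's rule. This shows that $\widetilde g$ and
$\widetilde g\widetilde U$ are Laurent polynomials in $t$. In particular
$\widetilde U=R(t)$, where $R$ is a non-constant rational function.

If $\zeta'=O(1/z)$ then $t$, $1/t$ and $g$ have polynomial growth. This gives $g^k\in\K$,
which is impossible since $f$ has an unbounded sequence of poles. So $\zeta\sim cz^\rho$ in
each sector, with $\rho>0$, and $\zeta$ takes every sufficiently large value. Hence $t$
takes every value in $\C^*$ at points with $|z|$ arbitrarily large, and is locally
univalent there. Since
$$
R(t)\,\frac{dt}t=\left(U+\frac{\mu'}\mu\right)dz ,
$$
the hypotheses of Lemma \ref{gap} hold with $\varphi=\mu f$, $\Pi(\theta)=\widetilde L$ and
$\Phi=\widetilde g^{\,-k}$. Thus $R=R_1/R_2$, where $R_1$ and $R_2$ are independent linear
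combinations of $1$ and $t^s$. In $\C^*$ the functions $\widetilde g$ and $R_2$ have the
same zeros, all simple, so $\widetilde g=ct^NR_2(t)$ for some integer $N$. By (\ref{gh})
and (\ref{tilde}), both $g$ and $h$ lie in the span of $t^N$ and $t^{N+s}$ over $\Kb$. This
span is closed under differentiation, because $t'/t=\zeta'\in\Kb$. Lemma \ref{plane} now
completes the proof of Proposition \ref{ric}.
\eop

\section{Deduction of Theorem \ref{thm1}}\label{end}

Return to the original $f$ and $L$. At a pole of $f$ of multiplicity $m$, with $|z|$ large,
(\ref{riccati}) gives $\alpha=1/m$. By the last part of Proposition \ref{ric}, either
$\alpha\equiv0$ or $\alpha$ takes such values on an unbounded sequence. In both cases
$$
\kappa_j=\prod_{i=0}^{j-1}(1+i\alpha)\not\equiv0 .
$$
By induction on $j$, there are polynomials $B_j$ over $\K$, of degree $j$ and with leading
coefficient $\kappa_j$, such that $y^{(j)}/y=B_j(y'/y)$ whenever $y'/y$ solves the Riccati
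equation in (\ref{riccati}). So $\Psi=B(U)$, where $B=B_k+\sum_{j<k}a_jB_j$.

Let $B$ have the distinct roots $\phi_i\in\Kb$, with multiplicities $k_i$, of which $k_1$
is the greatest. Then
$$
k\alpha U+\varepsilon=\frac{\Psi'}\Psi=\frac{\kappa_k'}{\kappa_k}
+\sum_ik_i\,\frac{\alpha U^2+\beta U+\gamma-\phi_i'}{U-\phi_i}.
$$
Since $U$ is transcendental over $\Kb$, each $\phi_i$ solves the Riccati equation. In
particular $y_1=\exp\int\phi_1\,dz$ satisfies $L[y_1]=B(\phi_1)y_1=0$. Put $V=U-\phi_1$,
$Z=1/V$ and $\delta=2\alpha\phi_1+\beta$, so that
\begin{equation}\label{VZ}
V'=\alpha V^2+\delta V,\quad Z'+\delta Z=-\alpha .
\end{equation}
The second equation shows that $Z$ is analytic, and $V$ zero-free, for large $|z|$. If
$\delta=O(1/z)$ then $Z$ has polynomial growth, and so $Z$ and $U$ lie in $\Kb$. Hence
$z\delta(z)\to\infty$, and $Y'+\delta Y=0$ has no non-trivial solution in $\Kb$.

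The equation for $Z$ therefore has at most one solution in $\Kb$, and no non-trivial one if
$\alpha\equiv0$. But every root $\phi_i\neq\phi_1$ provides the solution
$1/(\phi_i-\phi_1)$. It follows that
\begin{equation}\label{factor}
\Psi=\kappa_k(U-\phi_1)^{k-q}(U-\phi_2)^q,\quad 0\leq q\leq k/2 ,
\end{equation}
where the last factor is absent if $q=0$, and $q=0$ if $\alpha\equiv0$.

\subsection{Case I}

Suppose that $q=0$ and $\alpha$ is constant. Then $\phi_1$ and $\delta$ lie in $\K$, and
$\alpha=0$ or $\alpha=1/m$ with $m\in\N$. Define $H$ locally by $f=y_1e^H$ or
$f=y_1H^{-m}$ respectively, so that $V=H'$ or $V=-mH'/H$. In both cases (\ref{VZ}) gives
$H''/H'=\delta$, and $\delta(\infty)\neq0$. The operator
$$
L_0=y_1(H')^k\left(\frac d{dH}\right)^ky_1^{-1}
=(D-\phi_1-(k-1)\delta)\cdots(D-\phi_1-\delta)(D-\phi_1)
$$
has coefficients in $\K$, and its first form shows that $L_0[f]/f=\kappa_kV^k=L[f]/f$. The
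$f^{(j)}/f=B_j(U)$ are linearly independent over $\K$, and so $L=L_0$. Thus the functions
$y_j=y_1H^{j-1}$, for $1\leq j\leq k$, form a fundamental set, and
$a_{k-1}=-k\phi_1-\binom k2\delta$. This gives (\ref{rep1}), (\ref{rep2}) and the rest of
conclusion (i). In this case put $\phi_2=\phi_1$.

\subsection{Case II}

Suppose that $q>0$ or $\alpha$ is non-constant. Then $d=-1/\alpha$ is a member of $\K$ and
takes integer values at the zeros of $Z$. There are a solution $Z_0\in\Kb$ of (\ref{lin})
and a polynomial $Q$ such that
$$
Z=Z_0(1-e^{-T}),\quad d=Q(T).
$$
For non-constant $d$ this is Lemma \ref{integer}. For constant $d$, take $Q=d$ and
$Z_0=1/(\phi_2-\phi_1)$, and define $T$ by the first equation. By the uniqueness of $Z_0$,
the relation $\phi_2=\phi_1+1/Z_0$ holds whenever $q>0$, and it will serve to define
$\phi_2$ if $q=0$. Since $Z_0e^{-T}$ solves $Y'+\delta Y=0$, one has
$T'=\delta+Z_0'/Z_0=1/(dZ_0)$. Hence
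\begin{equation}\label{T}
\phi_2-\phi_1=dT',\quad V=\frac{dT'}{1-e^{-T}},\quad U-\phi_2=Ve^{-T},
\end{equation}
where $dT'$ denotes the product $Q(T)T'$. Set
$$
v=\frac{e^{qT/k}}{T'\,\bigl(d(d-1)\cdots(d-k+1)\bigr)^{1/k}},\quad u=ve^{-T}.
$$
Then (\ref{rep3}) holds, and (\ref{factor}) becomes $\Psi=(v-u)^{-k}$. The functions $u$
and $v$ are linearly independent, and they continue without zeros in some $\Omega(r_2)$
because their logarithmic derivatives lie in $\Kb$.

Now continue round infinity. If $q=0$ then $\phi_1$ is fixed, and so is $Z_0$ by
uniqueness. If $q>0$ then the two roots of $B$ are either fixed or interchanged, and an
interchange requires $q=k/2$. When $\phi_1$ and $\phi_2$ are fixed, (\ref{T}) shows that
$T'$, $u'/u$ and $v'/v$ lie in $\K$. When they are interchanged, $k$ is even and $T'$
changes sign, so that $z^{-1/2}T'\in\K$, while $u'/u$ and $v'/v$ are interchanged. In
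either event the equation (\ref{second}) with solutions $u$ and $v$ has single-valued
coefficients in $\Kb$, and so $\nu_1,\nu_0\in\K$.

It remains to express $\phi_1=y_1'/y_1$ and the $a_j$. The coefficients $\alpha=-1/d$ and
$\delta=T'+(dT')'/(dT')$ of (\ref{VZ}) lie in the field $\mathcal F$ generated over $\C$
by $Q(T)$, $T'$ and their derivatives. As before, $(f/y_1)^{(j)}/(f/y_1)=E_j(V)$, where
$E_j$ is a polynomial of degree exactly $j$ over $\mathcal F$, computed recursively from
(\ref{VZ}). Write $L=\sum_{j=0}^kc_j(D-\phi_1)^j$, with $c_j\in\Kb$. By (\ref{factor}) and
(\ref{T}),
$$
\sum_{j=0}^kc_jE_j(V)=\kappa_kV^{k-q}(V-Q(T)T')^q .
$$
Comparing powers of $V$ determines $c_k,c_{k-1},\ldots,c_0$ in turn as members of
$\mathcal F$. Then $\phi_1=(c_{k-1}-a_{k-1})/k$, and expanding
$\sum c_j(D-\phi_1)^j$ gives $a_0,\ldots,a_{k-2}$. This proves conclusion (ii).

\subsection{The second order differential polynomial}

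In both cases $\phi_1+\phi_2$ and $\phi_1\phi_2$ lie in $\K$. Since
$f''/f=(1+\alpha)U^2+\beta U+\gamma$, there exist $\widetilde a_1,\widetilde a_0\in\K$ with
$$
f''+\widetilde a_1f'+\widetilde a_0f=(1+\alpha)(U-\phi_1)(U-\phi_2)f .
$$
Here $1+\alpha\not\equiv0$, while $U-\phi_1=V$, and $U-\phi_2$ is $V$ or $Ve^{-T}$. No
factor on the right vanishes for large $|z|$, and Theorem \ref{thm1} is proved.
\eop

\end{document}
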